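\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mainone}{Theorem \ref{Thm:K1}}
\newtheorem*{maintwo}{Theorem \ref{Thm:K2}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\gS}{\mathbf{gS}}
\newcommand{\pc}[1]{\langle #1\rangle_*}

\title[Simple witnesses to non-tameness]{Simple witnesses to non-tameness in abstract elementary classes of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C48, 03C60; Secondary 03C45, 20K20}

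\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Herden, Mazari-Armida and Walton that their abstract elementary class $\K_1$ of torsion-free abelian groups is $\aleph_0$-tame, is not $(<\aleph_0)$-tame, and is stable exactly in the cardinals $\lambda=\lambda^{\aleph_0}$.

For their classes $\K_2(\kappa)$, we replace the theory of slender groups by a bijection between $\kappa$ and $\kappa+1$. This shows that $\K_2(\kappa)$ is not $(<\kappa)$-tame for any infinite $\kappa$, with no hypothesis on regularity or on measurable cardinals. The bound is sharp, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

Shelah's abstract elementary classes (AECs) \cite{sh88} allow one to do model theory with a class of structures and a notion of strong substructure, without reference to a logic. Types in this setting, called Galois types, are defined through embeddings. Consequently two different types may agree over every small set of parameters. An AEC is \emph{$(<\lambda)$-tame} if sets of fewer than $\lambda$ parameters always suffice to tell types apart.

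Tameness was singled out by Grossberg and VanDieren \cite{gv}, and \cite{bv} surveys its many uses. Examples where it fails come from the work of Hart and Shelah \cite{hs}, \cite{bk}, of Baldwin and Shelah \cite{bs}, and of Boney and Unger \cite{bu}. Recently Herden, Mazari-Armida and Walton \cite{hmw} found examples in the language of abelian groups. Their main result \cite[Theorem 3.2]{hmw}, which settled a question from \cite{bv}, concerns a class $\K_1$ of torsion-free groups (see Definition \ref{Def:classes}). The purpose of this paper is to give a simpler proof of it. Its principal assertions are the following.

\begin{mainone}
$\K_1$ is an AEC with $\LS(\K_1)=\aleph_0$. It is $\aleph_0$-tame but not $(<\aleph_0)$-tame, and it is stable in $\lambda$ exactly when $\lambda^{\aleph_0}=\lambda$.
\end{mainone}

The witness to non-tameness in \cite{hmw} is generated by two families of sequences, built from two auxiliary primes and B\'ezout coefficients for their powers. A coordinate computation is then needed to find its infinitely divisible elements. We use instead the sequences which are eventually geometric with ratio $q$, and those which are eventually geometric with ratio $-q$. Modulo the finitely supported sequences, each of these two groups is a subring of $\Q$, so its divisibility properties can be read off. A change of signs carries one group onto the other.

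The rest of the proof also becomes shorter. The AEC axioms follow from a single description of the strong subgroups (Proposition \ref{Prop:strong}). Both $\aleph_0$-tameness and stability follow by attaching countably many cosets to a type (Lemma \ref{Lem:cosets}), so we need not quote the corresponding theorems for torsion-free groups with pure embeddings.

The second result of \cite{hmw} is that a related class $\K_2(2^\mu)$ is not $(<\mu)$-tame if $\mu$ is regular, uncountable and below the first measurable cardinal \cite[Theorem 4.12]{hmw}. Its proof relies on Nunke's criterion for slenderness and on the \L o\'s--Eda theorem. We obtain more from a direct sum of groups of rank one, by adding one summand and noting that fewer than $\kappa$ parameters cannot detect it.

\begin{maintwo}
For every infinite cardinal $\kappa$, $\K_2(\kappa)$ is an AEC with $\LS(\K_2(\kappa))=\kappa$ which is $\kappa$-tame but not $(<\kappa)$-tame.
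\end{maintwo}

In particular, $\K_2(2^\mu)$ is $2^\mu$-tame and not $\mu$-tame for every infinite $\mu$. This answers both parts of \cite[Question 4.18]{hmw}.

Several ideas below come from earlier work. The classes are those of \cite{hmw}. So are the observation that one element can force all of $p_2^\omega H$ into a closure, and the plan of playing rigidity over a direct sum against maps which involve distant coordinates. Tying one basis to another by divisibility, as in Section \ref{Sec:K2}, is a familiar device, used for AECs in \cite{ps} and \cite{hmw2}. Describing types by divisibility and producing many types from a tree are standard arguments; compare \cite{bet} and \cite{maz}.

Section \ref{Sec:prelim} fixes notation and records two elementary tools. Section \ref{Sec:K1} treats $\K_1$, together with the formal properties that it shares with $\K_2(\kappa)$. Section \ref{Sec:K2} treats $\K_2(\kappa)$.

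\section{Preliminaries}\label{Sec:prelim}

General references are \cite{fuc} for abelian groups and \cite{bal} for AECs. The letters $\kappa,\lambda,\mu,\theta$ denote infinite cardinals.

\subsection*{Abelian groups}
Every group in this paper is abelian. Let $H$ be torsion-free. A subgroup $G$ is \emph{pure}, written $G\leq_p H$, if $G\cap nH=nG$ for all $n<\omega$, or equivalently if $H/G$ is torsion-free. The least pure subgroup containing a set $X\subseteq H$ is
\[\pc{X}=\{h\in H: nh\in\langle X\rangle\text{ for some }n\geq1\},\]
and it has size at most $|X|+\aleph_0$. For a prime $p$, put $p^\omega H=\bigcap_{n<\omega}p^nH$. If $G\leq_pH$, then $p^\omega G=G\cap p^\omega H$.

\begin{lemma}\label{Lem:extend}
Let $\varphi_i:F\to H_i$ $(i=1,2)$ be homomorphisms into torsion-free groups. Suppose that for all $x\in F$ and all $n\geq0$,
\[\varphi_1(x)\in nH_1\iff\varphi_2(x)\in nH_2.\]
Then there is an isomorphism $f:\pc{\varphi_1[F]}\to\pc{\varphi_2[F]}$ with $f\circ\varphi_1=\varphi_2$.
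\end{lemma}

\begin{proof}
By the case $n=0$, the rule $\varphi_1(x)\mapsto\varphi_2(x)$ defines an isomorphism between the images. Extend it to their $\Q$-spans in $\Q\otimes H_1$ and $\Q\otimes H_2$. The group $\pc{\varphi_i[F]}$ consists of the elements $\varphi_i(x)/n$ with $n\geq1$ and $\varphi_i(x)\in nH_i$, so the extension maps the first of these groups onto the second.
\end{proof}

\subsection*{Abstract elementary classes}
An \emph{AEC} $\K$ is a class of structures with a partial order $\leq_\K$ refining the substructure relation, both invariant under isomorphism, which satisfies the following axioms.
\begin{itemize}
\item Coherence: if $G\subseteq H$ and $G,H\leq_\K L$, then $G\leq_\K H$.
\item Unions: the union of a $\leq_\K$-chain lies in $\K$ and is a $\leq_\K$-extension of each member.
\item Smoothness: if each member of such a chain is $\leq_\K L$, then so is the union.
\item L\"owenheim--Skolem: for some $\lambda$, at least the size of the language, each subset $X$ of each $H\in\K$ lies in some $G\leq_\K H$ with $|G|\leq|X|+\lambda$. The least such $\lambda$ is $\LS(\K)$.
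\end{itemize}
When $G\leq_\K H$, we call $G$ \emph{strong} in $H$. A \emph{$\K$-embedding} is an embedding with strong image. Following \cite{bs}, $\K$ \emph{admits intersections} if each subset $X$ of each $H\in\K$ lies in a least strong substructure $\cl^H(X)$.

Consider triples $(a,C,H)$ with $H\in\K$, $a\in H$ and $C\subseteq H$. Take the least equivalence relation which identifies $(a,C,H)$ with $(f(a),C,H')$ whenever $f:H\to H'$ is a $\K$-embedding that fixes $C$ (always meant pointwise). The class of $(a,C,H)$ is the \emph{Galois type} $\gtp(a/C;H)$.

\begin{fact}[{\cite{bs}, \cite[Proposition 2.18]{vas}}]\label{Fact:types}
If $\K$ admits intersections, then $\gtp(a_1/C;H_1)=\gtp(a_2/C;H_2)$ if and only if some isomorphism from $\cl^{H_1}(C\cup\{a_1\})$ onto $\cl^{H_2}(C\cup\{a_2\})$ fixes $C$ and sends $a_1$ to $a_2$.
\end{fact}

Indeed, closures are strong, and by coherence and transitivity a $\K$-embedding maps closures onto closures.

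Let $\gS(G)$ be the set of types $\gtp(a/G;H)$ with $G\leq_\K H$. The class $\K$ is \emph{$(<\lambda,\theta)$-tame} if, whenever $|G|=\theta$, two members of $\gS(G)$ which agree over all subsets of $G$ of size less than $\lambda$ are equal. It is \emph{$(<\lambda)$-tame} if this holds for all $\theta$, and \emph{$\lambda$-tame} if it is $(<\lambda^+)$-tame. It is \emph{stable in $\lambda$} if $|\gS(G)|\leq\lambda$ whenever $|G|=\lambda$. It is \emph{almost stable in $\lambda$} \cite{ps} if each strong extension of such a $G$ realizes at most $\lambda$ types over $G$.

\section{Failure of $(<\aleph_0)$-tameness in $\K_1$}\label{Sec:K1}

Fix distinct primes $p_1,p_2$. We introduce both classes now, so that their common properties are proved only once.

\begin{defin}[{\cite[Definitions 3.1 and 4.1]{hmw}}]\label{Def:classes}
The members of $\K_2(\kappa)$ are the torsion-free groups $H$ with $|p_1^\omega H|,|p_2^\omega H|\leq\kappa$. The members of $\K_1$ are those of $\K_2(\aleph_0)$. In either class, $G$ is strong in $H$ if
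\begin{enumerate}
\item $G\leq_pH$ and $p_1^\omega G=p_1^\omega H$, and
\item $p_2^\omega G=p_2^\omega H$, unless $G=p_1^\omega G$ (for $\K_1$) or $p_2^\omega G=p_1^\omega G$ (for $\K_2(\kappa)$).
\end{enumerate}
\end{defin}

Our goal in this section is the full statement of \cite[Theorem 3.2]{hmw}.

\begin{theorem}\label{Thm:K1}
$\K_1$ is an AEC with $\LS(\K_1)=\aleph_0$. Moreover:
\begin{enumerate}
\item It is not $(<\aleph_0)$-tame.
\item It is $\aleph_0$-tame.
\item It is stable in $\lambda$ exactly when $\lambda^{\aleph_0}=\lambda$.
\item It has no maximal models, and has neither joint embedding nor amalgamation.
\item It admits intersections.
\end{enumerate}
\end{theorem}

From now on $\K$ stands for either $\K_2(\kappa)$ or $\K_1$, with $\kappa=\aleph_0$ in the latter case. For a torsion-free group $H$, put
\[T(H)=\begin{cases}H\setminus p_1^\omega H&\text{if }\K=\K_1,\\ p_1^\omega H\mathbin{\triangle}p_2^\omega H&\text{if }\K=\K_2(\kappa),\end{cases}\]
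where $\triangle$ is symmetric difference. Note that $T(G)=G\cap T(H)$ when $G\leq_pH$.

\begin{prop}\label{Prop:strong}
A subgroup $G$ of $H\in\K$ is strong if and only if
\begin{equation}\tag{$*$}
G\leq_pH,\qquad p_1^\omega H\subseteq G,\qquad\text{and if $G$ meets $T(H)$, then }p_2^\omega H\subseteq G.
\end{equation}
\end{prop}

\begin{proof}
Let $G\leq_pH$. As $p^\omega G=G\cap p^\omega H$, we have $G\in\K$, and $p^\omega G=p^\omega H$ just means $p^\omega H\subseteq G$. The exception in Definition \ref{Def:classes}(2) is the case $T(G)=\emptyset$.
\end{proof}

\begin{lemma}\label{Lem:AEC}
$\K$ is an AEC which admits intersections, and $\LS(\K)=\kappa$.
\end{lemma}

\begin{proof}
Reflexivity, antisymmetry and invariance under isomorphism are clear. Let $H\leq_\K L$ and let $G$ be a subgroup of $H$. Then $(*)$ holds for $G$ in $H$ exactly when it holds for $G$ in $L$. Indeed, purity is the same in both, $p_1^\omega H=p_1^\omega L$, and $G\cap T(H)=G\cap T(L)$; if this last set is nonempty, then also $p_2^\omega H=p_2^\omega L$. This gives transitivity and coherence.

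The subgroups of a fixed $H$ which satisfy $(*)$ are closed under intersections and under unions of chains. This gives intersections and smoothness. For $X\subseteq H$, the group $\pc{X\cup p_1^\omega H\cup p_2^\omega H}$ satisfies $(*)$ and has size at most $|X|+\kappa$. Since $\bigoplus_\kappa\Q$ has no proper strong subgroup, $\LS(\K)=\kappa$.

Finally, let $U$ be the union of a $\leq_\K$-chain $(G_i)_{i<\delta}$. Each $G_i$ is pure in $U$, so $p^\omega U=\bigcup_ip^\omega G_i$ for every prime $p$. Hence $p_1^\omega U=p_1^\omega G_i$ for all $i$, and $p_2^\omega U=p_2^\omega G_i$ whenever $T(G_i)\neq\emptyset$. If every $T(G_i)$ is empty, then $p_2^\omega U\subseteq p_1^\omega U$. Thus $U\in\K$, and every $G_i$ is strong in $U$.
\end{proof}

\begin{prop}\label{Prop:AP}
$\K$ has no maximal models, and has neither joint embedding nor amalgamation.
\end{prop}

\begin{proof}
Every $G\in\K$ is strong in $G\oplus\Z$. Strong extensions do not change $p_1^\omega G$, so $\Q$ and $\Z$ cannot be jointly embedded. For $j=1,2$, the group $\Q$ is strong in $G_j=\Q\oplus\Z[1/p_2]^j$, and $T(G_j)\neq\emptyset$. An amalgam $H$ would therefore satisfy $G_1\cong p_2^\omega H\cong G_2$, although $G_1$ and $G_2$ have different ranks.
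\end{proof}

We turn to the two groups on which tameness fails.

\begin{defin}\label{Def:N}
Fix a prime $q\neq p_1,p_2$. Let $A=\Z[1/p_1,1/p_2]$, $B=\Z[1/p_2,1/q]$ and $M=\bigoplus_{n<\omega}A$. For each choice of sign, let
\[N_\pm=\Big\{x\in\prod_{n<\omega}A:\text{ there is $r\in B$ with $x_n=r(\pm q)^n$ for all large $n$}\Big\}\]
and $H_\pm=N_\pm\oplus\Z$. We regard $M\subseteq N_\pm$ as subgroups of $H_\pm$.
\end{defin}

\begin{prop}\label{Prop:N}
We have $N_\pm/M\cong B$, $p_1^\omega H_\pm=M$ and $p_2^\omega H_\pm=N_\pm$. Moreover, $H_\pm\in\K_1$ and $M\leq_{\K_1}H_\pm$.
\end{prop}

\begin{proof}
The map $x\mapsto r$ is a homomorphism $N_\pm\to B$ with kernel $M$. It is onto, since each $r\in B$ has $rq^n\in A$ for all large $n$. So $H_\pm/M\cong B\oplus\Z$; in particular $H_\pm$ is countable and $M$ is pure in it. As $M$ is $p_1$-divisible and $p_1^\omega(B\oplus\Z)=0$, we get $p_1^\omega H_\pm=M$. As $A$ and $B$ are $p_2$-divisible, so is $N_\pm$, and hence $p_2^\omega H_\pm=N_\pm$. Finally, $M$ misses $T(H_\pm)$, so $(*)$ holds.
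\end{proof}

\begin{theorem}\label{Thm:K1nottame}
$\K_1$ is not $(<\aleph_0)$-tame.
\end{theorem}

\begin{proof}
Let $a=(0,1)$, the generator of the summand $\Z$. We compare $\gtp(a/M;H_+)$ with $\gtp(a/M;H_-)$.

\smallskip
\underline{Claim 1}: The two types are different.

Since $a\in T(H_\pm)$, the closure of $M\cup\{a\}$ contains $N_\pm$ by $(*)$, so it is all of $H_\pm$. If the types were equal, Fact \ref{Fact:types} would give an isomorphism $f:H_+\to H_-$ fixing $M$. It maps $N_+=p_2^\omega H_+$ onto $N_-=p_2^\omega H_-$. The homomorphism $x\mapsto f(x)-x$ from $N_+$ to $\prod_{n<\omega}A$ vanishes on $M$, so its image is a quotient of $B$ and is $q$-divisible. As $q^\omega A=0$, this image is zero. Hence $N_+=N_-$. But $(q^n)_{n<\omega}$ lies in $N_+$ and not in $N_-$.

\smallskip
\underline{Claim 2}: The two types agree over each finite $C\subseteq M$.

Choose $k$ such that all members of $C$ vanish in the coordinates $n\geq k$. Multiplying the $n$th coordinate by $(-1)^n$ for every $n\geq k$ is an isomorphism $N_+\to N_-$ which fixes $C$. Extend it to an isomorphism $H_+\to H_-$ by fixing $a$.
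\end{proof}

\begin{remark}\label{Rem:one}
In \cite{hmw} the two types are realized in a single group. The theorem does not require this, but it can be arranged here. Let $\xi=(q^n)_{n<\omega}$ and $b_\pm=(\pm\xi,p_1^2)\in H_+$. The closure of $M\cup\{b_\pm\}$ is again $H_+$. As in Claim 1, an automorphism of $H_+$ fixing $M$ fixes $N_+$. It therefore moves $b_+$ by an element of $p_1^2H_+$, and $b_+-b_-$ is not such an element because $2\notin p_1^2B$. On the other hand, if $\sigma$ negates all coordinates $n\geq k$, then $u=(\xi+\sigma\xi)/p_1^2\in M$. The automorphism $(x,j)\mapsto(\sigma x-ju,j)$ sends $b_+$ to $b_-$ and fixes the set $C$ of Claim 2.
\end{remark}

The remaining assertions come from one invariant. For $G\leq_pH$ and $a\in H$, let
\[D(a/G;H)=\big(G\cap(ka+nH)\big)_{k\in\Z,\ n<\omega}.\]
The entry with index $(k,n)$ is either empty or a coset of $G\cap nH=nG$. So for a fixed infinite $G$, the invariant takes at most $|G|^{\aleph_0}$ values as $H$ and $a$ vary.

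\begin{lemma}\label{Lem:cosets}
Let $G\leq_\K H_i$ and $a_i\in H_i$ for $i=1,2$.
\begin{enumerate}
\item If the types $\gtp(a_i/G;H_i)$ agree over every one-element subset of $G$, then $D(a_1/G;H_1)=D(a_2/G;H_2)$.
\item If $D(a_1/G;H_1)=D(a_2/G;H_2)$ and each $\pc{G\cup\{a_i\}}$ is strong in $H_i$, then $\gtp(a_1/G;H_1)=\gtp(a_2/G;H_2)$.
\item If $p_2^\omega H_i\subseteq G$, then $\pc{G\cup\{a_i\}}$ is strong in $H_i$. This applies whenever $\K=\K_1$ and $G$ is uncountable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A pure embedding which fixes $g$ preserves both the truth and the falsity of the statement ``$n$ divides $ka-g$''.

(2) Apply Lemma \ref{Lem:extend} to the maps $\varphi_i:G\oplus\Z\to H_i$ given by $\varphi_i(g,k)=ka_i-g$. We obtain an isomorphism between the strong subgroups $\pc{G\cup\{a_i\}}$ which fixes $G$ and sends $a_1$ to $a_2$.

(3) The first assertion is immediate from $(*)$. An uncountable $G\in\K_1$ differs from the countable group $p_1^\omega G$, so it meets $T(H_i)$ and contains $p_2^\omega H_i$.
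\end{proof}

\begin{cor}\label{Cor:K1tame}
$\K_1$ is $\aleph_0$-tame.
\end{cor}

\begin{proof}
Over a countable group there is nothing to prove. Over an uncountable group, Lemma \ref{Lem:cosets} shows that different types already differ over a single element.
\end{proof}

\begin{theorem}\label{Thm:stable}
$\K_1$ is stable in $\lambda$ exactly when $\lambda^{\aleph_0}=\lambda$.
\end{theorem}

\begin{proof}
If $|G|=\lambda=\lambda^{\aleph_0}$, then $G$ is uncountable. By Lemma \ref{Lem:cosets}, a type over $G$ is determined by its invariant $D$, so $|\gS(G)|\leq\lambda$.

For the converse we find, for any $\lambda$, a group of size $\lambda$ with $\lambda^{\aleph_0}$ types over it. Let $F$ be free on $\{e_\alpha:\alpha<\lambda\}$, and let $G=\bigoplus_{n<\omega}F$ and $H=\prod_{n<\omega}F$. Then $G\leq_pH$ and $p_1^\omega H=p_2^\omega H=0$, so $G\leq_{\K_1}H$. For $\eta:\omega\to\lambda$, put $a_\eta=(2^ne_{\eta(n)})_{n<\omega}$. Suppose $\eta(n)\neq\nu(n)$, and let $g\in G$ be the truncation of $a_\eta$ to the coordinates $0,\dots,n$. Then $2^{n+1}$ divides $a_\eta-g$. It does not divide $a_\nu-g$, whose $n$th coordinate is $2^n(e_{\nu(n)}-e_{\eta(n)})$. By Lemma \ref{Lem:cosets}(1), the $a_\eta$ have pairwise different types over $G$.
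\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:K1}]
Lemma \ref{Lem:AEC} gives the first assertion and (5). Items (1), (2), (3) and (4) are Theorem \ref{Thm:K1nottame}, Corollary \ref{Cor:K1tame}, Theorem \ref{Thm:stable} and Proposition \ref{Prop:AP}, respectively.
\end{proof}

\section{Failure of $(<\kappa)$-tameness in $\K_2(\kappa)$}\label{Sec:K2}

In this section $\K=\K_2(\kappa)$, for an arbitrary infinite cardinal $\kappa$. The following result contains \cite[Theorems 4.4 and 4.12]{hmw}.

\begin{theorem}\label{Thm:K2}
$\K_2(\kappa)$ is an AEC with $\LS(\K_2(\kappa))=\kappa$. Moreover:
\begin{enumerate}
\item It is not $(<\kappa,\theta)$-tame for any $\theta\geq\kappa$. In particular, it is not $(<\mu)$-tame for any $\mu\leq\kappa$.
\item It is $\kappa$-tame.
\item It is almost stable in every $\lambda\geq\kappa$ with $\lambda^{\aleph_0}=\lambda$.
\item It has no maximal models, and has neither joint embedding nor amalgamation.
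\item It admits intersections.
\end{enumerate}
\end{theorem}

As in Theorem \ref{Thm:K1nottame}, and unlike in \cite{hmw}, the two types witnessing (1) are realized in two different extensions of the base.

\begin{defin}\label{Def:H}
Let $R=\Z[1/p_2]$, and let $F$ be a free group of rank $\theta\geq\kappa$. Put
\[H_1=F\oplus\bigoplus_{\alpha<\kappa}(\Z x_\alpha\oplus Ry_\alpha),\qquad H_2=H_1\oplus Ry_\kappa,\qquad G=F\oplus\bigoplus_{\alpha<\kappa}\Z g_\alpha,\]
where $g_\alpha=y_\alpha-p_1x_\alpha$.
\end{defin}

The summand $F$ serves only to make $|G|=\theta$.

\begin{prop}
For $i=1,2$, we have $H_i\in\K$ and $G\leq_\K H_i$.
\end{prop}

\begin{proof}
Here $p_1^\omega H_i=0$, and $p_2^\omega H_i$ is the sum of the summands $Ry_\alpha$ of $H_i$, so $H_i\in\K$. If $t\in\Q$ and $tg_\alpha\in\Z x_\alpha\oplus Ry_\alpha$, then $t\in R$ and $p_1t\in\Z$, which forces $t\in\Z$. Hence $G$ is pure in $H_i$. Since $G$ is free, $T(G)=\emptyset$, and $(*)$ holds.
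\end{proof}

\begin{theorem}\label{Thm:K2nottame}
$\K_2(\kappa)$ is not $(<\kappa,\theta)$-tame for any $\theta\geq\kappa$.
\end{theorem}

\begin{proof}
We compare $\gtp(y_0/G;H_1)$ with $\gtp(y_0/G;H_2)$.

\smallskip
\underline{Claim 1}: The two types are different.

Since $y_0\in T(H_i)$, the closure of $G\cup\{y_0\}$ in $H_i$ contains $p_2^\omega H_i$. It then contains each $p_1x_\alpha=y_\alpha-g_\alpha$, and by purity it is all of $H_i$. By Fact \ref{Fact:types}, it suffices to see that no isomorphism $H_1\to H_2$ fixes $G$. From $R=\Z+p_1R$ and $y_\alpha=g_\alpha+p_1x_\alpha$ we get
\[p_2^\omega H_1\subseteq G+p_1H_1.\]
The corresponding inclusion fails in $H_2$: we have $y_\kappa\notin G+p_1H_2$, because $1\notin p_1R$.

\smallskip
\underline{Claim 2}: The two types agree over each $C\subseteq G$ with $|C|<\kappa$.

Choose $S\subseteq\kappa$ with $0\in S$, $|S|<\kappa$ and $C\subseteq F\oplus\bigoplus_{\alpha\in S}\Z g_\alpha$. The direct summand
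\[L_i=F\oplus\bigoplus_{\alpha\in S}\Z x_\alpha\oplus p_2^\omega H_i\]
of $H_i$ contains $C\cup\{y_0\}$ and is strong by $(*)$. As $\kappa\setminus S$ is infinite, there is a bijection $\pi:\kappa\to\kappa+1$ which fixes $S$. Send each $y_\alpha$ to $y_{\pi(\alpha)}$, and fix $F$ and the $x_\alpha$ with $\alpha\in S$. This defines an isomorphism $L_1\to L_2$ which fixes $C\cup\{y_0\}$.
\end{proof}

\begin{lemma}\label{Lem:almost}
$\K_2(\kappa)$ is almost stable in every $\lambda\geq\kappa$ with $\lambda^{\aleph_0}=\lambda$.
\end{lemma}

\begin{proof}
Let $G\leq_\K H$ with $|G|=\lambda$. The group $G'=\pc{G\cup p_2^\omega H}$ is strong in $H$ and has size $\lambda$. By Lemma \ref{Lem:cosets}, $H$ realizes at most $\lambda^{\aleph_0}=\lambda$ types over $G'$, and hence at most $\lambda$ types over $G$.
\end{proof}

The last lemma shows that Theorem \ref{Thm:K2nottame} is sharp. It is not needed to recover the theorems of \cite{hmw}.

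\begin{lemma}\label{Lem:K2tame}
$\K_2(\kappa)$ is $\kappa$-tame.
\end{lemma}

\begin{proof}
Let $G\leq_\K H_i$ and $a_i\in H_i$ for $i=1,2$, and suppose that the types $\gtp(a_i/G;H_i)$ agree over all subsets of $G$ of size at most $\kappa$. If each $\pc{G\cup\{a_i\}}$ misses $T(H_i)$, then both of these groups are strong, and the types are equal by Lemma \ref{Lem:cosets}. By symmetry, we may therefore assume that $\pc{C_0\cup\{a_1\}}$ meets $T(H_1)$ for some finite $C_0\subseteq G$.

Put $X_i=p_2^\omega H_i+\Z a_i$, a group of size at most $\kappa$. Choose $C$ with $C_0\subseteq C\subseteq G$ and $|C|\leq\kappa$ which meets every nonempty set of the form $G\cap(x+nH_i)$, where $i\in\{1,2\}$, $x\in X_i$ and $n<\omega$. Let $L_i=\cl^{H_i}(C\cup\{a_i\})$. By Fact \ref{Fact:types}, some isomorphism $f:L_1\to L_2$ fixes $C$ and sends $a_1$ to $a_2$. Since $T(L_1)$ is nonempty, so is $T(L_2)$. Hence $p_2^\omega L_i=p_2^\omega H_i$ for both $i$, and $f[X_1]=X_2$.

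Let $x\in X_1$ and $n<\omega$. As the $L_i$ are pure and $f$ fixes $C$, the sets $G\cap(x+nH_1)$ and $G\cap(f(x)+nH_2)$ have the same intersection with $C$. Each is either empty or a coset of $nG$ meeting $C$, so they are equal. Lemma \ref{Lem:extend} therefore applies to the maps $(g,x)\mapsto x-g$ and $(g,x)\mapsto f(x)-g$ on $G\oplus X_1$. It gives an isomorphism $\pc{G+X_1}\to\pc{G+X_2}$ which fixes $G$ and sends $a_1$ to $a_2$. Both groups are strong by $(*)$, so the types are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:K2}]
Lemma \ref{Lem:AEC} gives the first assertion and (5). Items (1), (2), (3) and (4) follow from Theorem \ref{Thm:K2nottame}, Lemma \ref{Lem:K2tame}, Lemma \ref{Lem:almost} and Proposition \ref{Prop:AP}, respectively.
\end{proof}

\begin{thebibliography}{HMW26b}

\bibitem[Bal09]{bal} J. T. Baldwin, \emph{Categoricity}, University Lecture Series 50, American Mathematical Society, 2009.

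\bibitem[BET07]{bet} J. T. Baldwin, P. C. Eklof and J. Trlifaj, \emph{${}^\perp N$ as an abstract elementary class}, Ann. Pure Appl. Logic 149 (2007), 25--39.

\bibitem[BK09]{bk} J. T. Baldwin and A. Kolesnikov, \emph{Categoricity, amalgamation, and tameness}, Israel J. Math. 170 (2009), 411--443.

\bibitem[BS08]{bs} J. T. Baldwin and S. Shelah, \emph{Examples of non-locality}, J. Symbolic Logic 73 (2008), 765--782.

\bibitem[BU17]{bu} W. Boney and S. Unger, \emph{Large cardinal axioms from tameness in AECs}, Proc. Amer. Math. Soc. 145 (2017), 4517--4532.

\bibitem[BV17]{bv} W. Boney and S. Vasey, \emph{A survey on tame abstract elementary classes}, in: Beyond First Order Model Theory (J. Iovino, ed.), CRC Press, 2017, 353--427.

\bibitem[Fuc15]{fuc} L. Fuchs, \emph{Abelian Groups}, Springer Monographs in Mathematics, Springer, 2015.

\bibitem[GV06]{gv} R. Grossberg and M. VanDieren, \emph{Galois-stability for tame abstract elementary classes}, J. Math. Log. 6 (2006), 25--48.

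\bibitem[HS90]{hs} B. Hart and S. Shelah, \emph{Categoricity over $P$ for first order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at $\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. 70 (1990), 219--235.

\bibitem[HMW26a]{hmw2} D. Herden, M. Mazari-Armida and M. D. Walton, \emph{An unstable abstract elementary class of modules: A variation of Paolini-Shelah's example}, preprint, 2026, arXiv:2604.03080.

\bibitem[HMW26b]{hmw} D. Herden, M. Mazari-Armida and M. D. Walton, \emph{Examples of non-tame abstract elementary classes of abelian groups}, preprint, 2026, arXiv:2605.07893.

\bibitem[Maz20]{maz} M. Mazari-Armida, \emph{Algebraic description of limit models in classes of abelian groups}, Ann. Pure Appl. Logic 171 (2020), 102723.

\bibitem[PS25]{ps} G. Paolini and S. Shelah, \emph{On the problem of stability of abstract elementary classes of modules}, preprint, 2025, arXiv:2512.02545.

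\bibitem[She87]{sh88} S. Shelah, \emph{Classification of nonelementary classes II. Abstract elementary classes}, in: Classification Theory (Chicago, 1985), Lecture Notes in Math. 1292, Springer, 1987, 419--497.

\bibitem[Vas17]{vas} S. Vasey, \emph{Shelah's eventual categoricity conjecture in universal classes: Part I}, Ann. Pure Appl. Logic 168 (2017), 1609--1642.

\end{thebibliography}

\end{document}
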